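# The optimal smoothing class for the inhomogeneous Landau equation with hard potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu and Xu proved that small perturbations of the Maxwellian become analytic in $x$ with values in the Gelfand–Shilov space $S^1_1$. We prove that they take values in the smaller space $S^1_{1/2}$ and are jointly analytic in $(t,x,v)$, with optimal short-time exponents. We prove the same regularity for classical solutions of any size without vacuum. For $\gamma>0$ we show that none of the three indices (regularity in $x$, regularity in $v$, decay in $v$) can be improved, and that linear growth in time of the radius of analyticity in $x$ is optimal.

## 1. Introduction

Let $\gamma\ge0$, $x\in\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$, $v\in\mathbb R^3$ and $\mathcal T=\partial_t+v\cdot\nabla_x$. The Landau equation is
$$\mathcal TF=Q(F,F),\qquad Q(G,F)=\nabla_v\cdot\big(A[G]\nabla_vF-b[G]F\big)=A[G]:\nabla_v^2F+d[G]F,\tag{1}$$
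where, with $a(z)=|z|^\gamma(|z|^2I-z\otimes z)$,
$$A[G]=a*G,\qquad b[G]=-2(|z|^\gamma z)*G,\qquad d[G]=2(\gamma+3)|z|^\gamma*G .$$
Put $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $F=\mu+\sqrt\mu f$. Then
$$\mathcal Tf+\mathcal Lf=\Gamma(f,f),\qquad f(0)=f_0,\tag{2}$$
where $\Gamma(g,u)=\mu^{-1/2}Q(\sqrt\mu g,\sqrt\mu u)$ and $\mathcal L=\mathcal L_1+\mathcal L_2=-\Gamma(\sqrt\mu,\cdot)-\Gamma(\cdot,\sqrt\mu)$.

The space $S^\sigma_\nu$ is defined by the bounds $\|v^{\beta'}\partial^\beta u\|_{L^2}\le C^{1+|\beta|+|\beta'|}\beta!^{\sigma}\beta'!^{\nu}$. We write $\tilde t=\min(t,1)$. The radius of analyticity in $x$ is
$$\operatorname{rad}_xu=\sup\{\rho:e^{\rho|D_x|}u\in L^2\}=\liminf_{n\to\infty}\frac1n\log\frac1{\|1_{|D_x|\ge n}u\|_{L^2}},$$
and $\operatorname{rad}_v$ is defined in the same way. Gevrey bounds of index $\sigma<1$ in a variable force the corresponding radius to be infinite.

### Previous results

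Global solutions near $\mu$ were constructed by Guo [8], and in $L^1_kL^2_v$ by Duan, Liu, Sakamoto and Strain [7]. The best smoothing results we know are the following.

- Cao, Li and Xu [2] proved analyticity in $(x,v)$ for small data in $L^1_kL^2_v$, with radii of order at least $\tilde t^{3/2}$ and $\tilde t^{1/2}$.
- Xu and Xu [20] proved $f(t)\in\mathcal A(\mathbb T^3;S^1_1)$ for solutions small in $H^2_xL^2_v$. In their estimate each $\partial_x$ costs $\tilde t^{-\lambda-1}$ and each $\frac{v_i}2-\partial_{v_i}$ costs $\tilde t^{-\lambda}$, for any $\lambda>3/2$. They state, without proof, that this class is sharp for $\gamma>0$. See [10] for the homogeneous equation and [3] for soft potentials.
- Li, Liu and Wang [11] treated the non-cutoff Boltzmann equation and remarked that the Landau equation admits similar results. In Landau terms these are the radii $t^{3/2}$, $t^{1/2}$ for small $t$, and $\operatorname{rad}_x\ge ct$ for large $t$. They expect analyticity to be the best possible regularity. They leave open whether the short-time law for $\operatorname{rad}_x$ persists for all time.
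- For the homogeneous equation, analyticity in $t$ is known near $\mu$ [19], and analyticity in $v$ is known for large data [5].
- For large inhomogeneous solutions with $0<\gamma\le1$, Snelson [18] proved Gaussian bounds and $C^\infty$ regularity under hydrodynamic bounds. Large-data analytic or Gevrey smoothing is known for the Boltzmann equation with soft potentials [9].

### Results

Let $\mathfrak b$ be either $\ell^1(\mathbb Z^3)$ or $\ell^2(\mathbb Z^3)$ with weight $\langle k\rangle^r$, $r>3/2$. Set $\|f\|_{\mathcal H}=\big\|\,\|\hat f(k)\|_{L^2_v}\big\|_{\mathfrak b}$, so that $\mathcal H=L^1_kL^2_v$ or $H^r_xL^2_v$. Solutions of (2) are taken in the energy space $X_T$ of Section 2. No condition is imposed on the moments of $f_0$.

**Theorem 1.** *Let $\gamma\ge0$ and $\omega=\max\{\frac32,\frac{4+\gamma}{2+\gamma}\}$. There are $\varepsilon,c,C>0$ such that for $\|f_0\|_{\mathcal H}\le\varepsilon$, problem (2) has a unique global solution. It is real analytic in $(t,x,v)$ for $t>0$, and for all $j,\alpha,\beta$ and $t>0$,*
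$$\Big\|e^{c\,\tilde t^{2/(2+\gamma)}|v|^2}\,\partial_t^j\partial_x^\alpha\partial_v^\beta f(t)\Big\|_{\mathcal H}\le\frac{C^{1+j+|\alpha|+|\beta|}\,j!\,\alpha!\,\beta!}{\tilde t^{\,\omega j}\,(t\,\tilde t^{1/2})^{|\alpha|}\,\tilde t^{\,|\beta|/2}}\,\|f_0\|_{\mathcal H}.\tag{3}$$

The Gaussian weight absorbs a factor $|v|^n$ at the cost $C^n\sqrt{n!}\,\tilde t^{-n/(2+\gamma)}$. Hence $f(t)\in\mathcal A(\mathbb T^3;S^1_{1/2})$, and the class in [20] is not sharp.

Estimate (3) also gives the estimate of [20] with $\lambda=1/2$. To see this, apply Leibniz's rule to $(\frac v2-\nabla_v)^\beta f=(-1)^{|\beta|}\mu^{-1/2}\partial_v^\beta(\sqrt\mu f)$, and use the Cauchy bound $|\partial^\beta\sqrt\mu|\le C\beta!\,\tilde t^{-|\beta|/2}e^{\tilde t^{1/2}|v|}\sqrt\mu$.

The next theorem needs no smallness and, for $\gamma>0$, no Gaussian decay.

**Theorem 2.** *Let $I$ be an open interval and let $F\ge0$ be a classical solution of (1) on $I\times\mathbb T^3\times\mathbb R^3$, with $\int F\,dv>0$ for every $(t,x)$. Assume, locally uniformly in $t$, that:*

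- *the $(x,v)$-derivatives of $F$ of order at most $4$ are continuous and bounded;*
- *$F\le C\langle v\rangle^{-q}$ for some $q>\gamma+5$ if $\gamma>0$, and $F\le Ce^{-c|v|^2}$ if $\gamma=0$.*

*Then for each compact $J\subset I$ there are $c,C>0$ such that on $J\times\mathbb T^3\times\mathbb R^3$, for all $j,\alpha,\beta$,*
$$|\partial_t^j\partial_x^\alpha\partial_v^\beta F|\le C^{1+j+|\alpha|+|\beta|}\,j!\,\alpha!\,\beta!\;e^{-c|v|^2}.$$

Call $f_0$ *admissible* if $\mu+\sqrt\mu f_0\ge0$.

**Theorem 3 (optimality).** *Let $\gamma\ge0$ in (a) and (b), and $\gamma>0$ in (c) and (d).*

*(a) There are arbitrarily small admissible data for which $f(t)$ lies in no $S^\sigma_\nu$ with $\nu<1/2$.*

*(b) Let $P$ be $\partial_t$, $\partial_{x_1}$, $\partial_{v_1}$ or $v_1$. Suppose $\|Pf(t)\|_{\mathcal H}\le Ct^{-p}\|f_0\|_{\mathcal H}$ for $t\le1$ and all small admissible $f_0$. Then $p\ge\omega,\ \frac32,\ \frac12,\ \frac1{2+\gamma}$ respectively.*

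*(c) For every $t>0$ there are arbitrarily small data $f_0=f_0(|v|)\ge0$ with $\operatorname{rad}_vf(t)<\infty$. In particular $f(t)$ lies in no $S^\sigma_\nu$ with $\sigma<1$.*

*(d) There is an arbitrarily small real $\psi\in\mathcal H$, with $|\psi|\le\sqrt\mu$ and $\int\psi\,dx=0$, such that the solutions $f^s$ with data $s\psi$ satisfy*
$$\int_0^1\operatorname{rad}_xf^s(t)\,ds\le Ct\qquad\text{for all }t>0 .$$

By (d), solutions are in general not ultra-analytic in $x$. By Fatou's lemma, $\liminf_{t\to\infty}t^{-1}\operatorname{rad}_xf^s(t)<\infty$ for almost every $s$. So the Landau analogue of the question left open in [11] has a negative answer. For $\gamma=0$ we make no claim about (c) and (d); there the homogeneous equation smooths into $S^{1/2}_{1/2}$ [13].

**What is new.** The unweighted radii in $x$ and $v$ in (3) agree with [2, 11]. The new results are the class $S^1_{1/2}$ with its optimal rate, analyticity in time with its optimal rate, and Theorems 2 and 3.

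**Method.** We pass to an accelerated frame with a modified clock and let its parameters become complex. This is a version of Angenent's parameter trick [1]; see [14] for maximal regularity methods in kinetic equations. The accelerations are generated by fields $\phi(t)\cdot\nabla_x+\phi'(t)\cdot\nabla_v$ of the kind used in [11, 20]. For Theorem 3(d) we produce eigenvalues from a nonzero trace. That idea comes from Pham The Lai–Robert [15], Chanillo–Helffer–Laptev [4] and Sjöstrand [17].

## 2. Basic estimates

Functions may be complex valued. We write $\|\cdot\|$ for the norm of $L^2(\mathbb R^3_v)$, $\langle u,g\rangle=\int ug\,dv$, and $(u,g)=\langle u,\bar g\rangle$. Define
$$|\xi|_v^2=\langle v\rangle^\gamma(|\xi|^2+|v\times\xi|^2),\qquad\|u\|_{\mathcal D}^2=\int|\nabla u|_v^2+\langle v\rangle^{\gamma+2}|u|^2,\qquad\|G\|_*=\int\langle v\rangle^{\gamma+2}|G| .$$
The space $\mathcal D$ embeds compactly in $L^2$, and $C_c^\infty$ is dense in it. Bounded Lipschitz functions are multipliers of $\mathcal D$. Translations and dilations act on $\mathcal D$ as strongly continuous groups.

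For a complex vector field $Z$, let $[Z]=\sup_v\langle v\rangle^{-1-\gamma/2}|Z(v)|_v$. Then $[y]\le|y|$ for a constant vector $y$, and $[\vartheta v]\le\|\vartheta\|_\infty$ for a scalar function $\vartheta$. Define
$$\langle Q_Z(G,u),g\rangle=-\int\big\{A[G](\nabla u+Zu)-b[G]u\big\}\cdot(\nabla g-Zg)\,dv .$$
If $Z=\nabla w/w$, then $Q_Z(G,u)=w^{-1}Q(G,wu)$.

**Lemma 4.** *We have $\|Q_Z(G,u)\|_{\mathcal D'}\le C(1+[Z])^2\|G\|_*\|u\|_{\mathcal D}$. Being a polynomial in $Z$, the bilinear map $Q_Z$ is therefore holomorphic and locally Lipschitz in $Z$.*

*Proof.* Since $a(z)\xi\cdot\eta=|z|^\gamma(z\times\xi)\cdot(z\times\eta)$ and $|(v-w)\times\xi|\le|v\times\xi|+|w||\xi|$, we have
$$|A[G]\xi\cdot\eta|\le C\|G\|_*|\xi|_v|\eta|_v .$$
Also $|b[G]\cdot\eta|\le C\|G\|_*\langle v\rangle^{1+\gamma/2}|\eta|_v$. Now apply Cauchy–Schwarz. ∎

**Lemma 5.** *Let $G\ge0$ and $\|G\|_*\le1/\delta$, and let $G\ge\delta$ on a ball $B(v_0,\delta)$ with $|v_0|\le1/\delta$. Then $A[G]\xi\cdot\bar\xi\asymp|\xi|_v^2$. Moreover*
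$$-\operatorname{Re}\,(Q_{-2\kappa v}(G,u),u)\ge c\|u\|_{\mathcal D}^2-C\|u\|^2\tag{4}$$
*if $\kappa>0$ is small in terms of $\delta$ and $\gamma$, and also if $G=\mu$ and $\kappa=1/4$. The constants depend only on $\gamma,\delta,\kappa$.*

*Proof.* Given $v$, choose a ball $B'=B(v',\delta/4)\subset B(v_0,\delta)$ at distance at least $\delta/4$ from $v$. For $w\in B'$ we have $|v-w|\ge c\langle v\rangle$, and
$$\int_{B'}|(v-w)\times\xi|^2dw=|B'|\,|(v-v')\times\xi|^2+c|\xi|^2\ge c'(|v\times\xi|^2+|\xi|^2).$$
This proves the first claim. In particular $\operatorname{tr}A\asymp\langle v\rangle^{\gamma+2}$ and $Av\cdot v\asymp\langle v\rangle^\gamma|v|^2$.

The left side of (4) equals $\int A\nabla u\cdot\nabla\bar u+W|u|^2$, where
$$W=-2\kappa\,b\cdot v-4\kappa^2Av\cdot v-d/2 .$$
We have $d=O(\langle v\rangle^\gamma)$ and $-b\cdot v=\operatorname{tr}A+O(\langle v\rangle^{\gamma+1})$. So $W\ge c\langle v\rangle^{\gamma+2}-C$ for small $\kappa$. If $G=\mu$, then $b=-Av$, and $\kappa=1/4$ gives $W=\frac14Av\cdot v-d/2$, which satisfies the same bound. ∎

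Write $\bar A=A[\mu]$. Direct computation gives
$$\begin{aligned}\mathcal L_1u&=-\mu^{-1/2}\nabla\cdot\big(\mu\bar A\nabla(\mu^{-1/2}u)\big)=-\nabla\cdot(\bar A\nabla u)+Wu,\\ \mathcal L_2u&=-\sqrt\mu\,\big\{A[\sqrt\mu u]:(v\otimes v-I)+d[\sqrt\mu u]\big\}.\end{aligned}\tag{5}$$
Thus $\mathcal L_2$ is bounded on $L^2$. Call a bounded operator $\mathcal M:\mathcal D\to\mathcal D'$ *coercive* if $\operatorname{Re}(\mathcal Mu,u)\ge c\|u\|_{\mathcal D}^2-C\|u\|^2$. Both $\mathcal L_1$ and $\mathcal L$ are coercive.

We also use the following standard facts [8]. The operator $\mathcal L$ is real, symmetric, nonnegative and rotation invariant. Its kernel is $\mathcal N=\operatorname{span}\{1,v_1,v_2,v_3,|v|^2\}\sqrt\mu$. The functional $\Gamma(g,u)+\Gamma(u,g)$ vanishes on $\mathcal N$.

Define Banach spaces $X_T$ and $Y_T$ by
$$\|u\|_{X_T}=\Big\|\,\|\hat u(k)\|_{C([0,T];L^2)}+\|\hat u(k)\|_{L^2(0,T;\mathcal D)}\Big\|_{\mathfrak b},\qquad\|g\|_{Y_T}=\Big\|\,\|\hat g(k)\|_{L^2(0,T;\mathcal D')}\Big\|_{\mathfrak b}.$$
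The space $\mathfrak b$ is a convolution algebra. So bilinear maps $B(t):L^2\times\mathcal D\to\mathcal D'$ of norm at most $1$, applied pointwise in $x$, satisfy
$$\|B(g,u)\|_{Y_T}\le C\|g\|_{X_T}\|u\|_{X_T}.\tag{6}$$

**Lemma 6.** *Let $\mathcal M$ be coercive and independent of $(t,x)$, and let $T\le2$. For $u_0\in\mathcal H$ and $g\in Y_T$, the problem $(\mathcal T+\mathcal M)u=g$, $u(0)=u_0$, has a unique solution with Fourier coefficients in $L^2(0,T;\mathcal D)$. It satisfies $\|u\|_{X_T}\le C(\|u_0\|_{\mathcal H}+\|g\|_{Y_T})$, with $C$ independent of $T$.*

*Proof.* For each $k$, the operator $\mathcal M+ik\cdot v:\mathcal D\to\mathcal D'$ is bounded and coercive, with coercivity constants independent of $k$. Lions' theorem [12, Ch. 3] gives a unique solution $\hat u(k)$, continuous in $L^2$ and satisfying the energy identity. Apply Gronwall's inequality and take the $\mathfrak b$-norm. ∎

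The solutions in [20] lie in $L^\infty_tH^2_xL^2_v\cap L^2_tH^2_x\mathcal D$ on bounded time intervals, by Lemma 4.1 there. Hence $\Gamma(f,f)\in Y_T$, and Lemma 6 puts them in $X_T$. So Theorem 1 applies to them.

For $\rho\ge0$, let $\mathcal H_\rho$ be obtained by inserting the weight $e^{\rho|k|}$ in $\mathfrak b$. This weight is submultiplicative. Therefore (6), Lemma 6 and Section 3 hold for the weighted spaces **with constants independent of $\rho$**.

## 3. A holomorphic family of frames

Let $m$ be a positive multiple of $e^{-\kappa\,v\cdot v}$, with $\kappa>0$. In this section $\Gamma(g,u)=m^{-1}Q(mg,mu)$.

Fix $T\in(0,1]$. Let $P_1(\sigma)=3\sigma^2-2\sigma^3$ and $P_2(\sigma)=\sigma^3-\sigma^2$. For small $z=(\theta,\xi,\eta)\in\mathbb C\times\mathbb C^3\times\mathbb C^3$ and $0\le t\le T$, set
$$\tau(t)=t+T^\omega\theta P_1(t/T),\qquad\phi(t)=T^{3/2}\big(\xi P_1(t/T)+\eta P_2(t/T)\big),\qquad V=\frac{v+\phi'(t)}{\tau'(t)}.$$
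Then
$$|\tau'-1|+|\phi'|\le C|z|,\qquad|\phi''|\le CT^{-1/2}|z|,\qquad|\tau''|\le CT^{\omega-2}|z|.\tag{7}$$

For real $z$ define $U_zf(t,x,v)=f(\tau(t),x+\phi(t),V)$. The maps $U_z:X_{2T}\to X_T$ are uniformly bounded. By dominated convergence in $k$, $U_zf\to f$ in $X_T$ as $z\to0$. Also
$$U_zf(0)=f(0),\qquad U_zf(T,x,v)=f\big(T+T^\omega\theta,\;x+T^{3/2}\xi,\;v+T^{1/2}\eta\big).\tag{8}$$

For complex $z$ define
$$m_z=m(V),\qquad\Gamma_z(g,u)=(\tau')^{-2-\gamma}m_z^{-1}Q(m_zg,m_zu),\qquad E_z=(\phi''-\tau''V)\cdot\nabla_v .$$

**Lemma 7.** *For small real $z$,*
$$\mathcal TU_zf=\tau'U_z\mathcal Tf+E_zU_zf,\qquad\tau'U_z\Gamma(g,u)=\Gamma_z(U_zg,U_zu).\tag{9}$$
*The objects $m_z\in X_T$, $\Gamma_z:X_T\times X_T\to Y_T$ and $E_z:X_T\to Y_T$ are holomorphic in $z$ on a ball independent of $T$. In the corresponding norms, uniformly in $T$,*
$$\|m_z-m\|+\|\Gamma_z-\Gamma\|+\|E_z\|\le C|z| .$$

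*Proof.* The first identity is the chain rule, since $v+\phi'=\tau'V$ and $\partial_tV=(\phi''-\tau''V)/\tau'$. The second follows from $Q(G\circ V,F\circ V)=(\tau')^{3+\gamma}Q(G,F)\circ V$.

We have $\Gamma_z(g,u)=(\tau')^{-2-\gamma}Q_Z(m_zg,u)$ with $Z=-2\kappa(v+\phi')/(\tau')^2$. The field $Z$ (in the norm $[\cdot]$), the function $m_z\in\mathcal D$ and the function $\langle v\rangle^{\gamma+2}m_z\in L^2$ depend holomorphically on $(\phi',\tau')$ near $(0,1)$. So Lemma 4, (6) and (7) give the claims for $m_z$ and $\Gamma_z$.

Next, $E_z=e_0(t)\cdot\nabla_v-(\tau''/\tau')\,v\cdot\nabla_v$, with coefficients holomorphic in $z$ and $|e_0|\le CT^{-1/2}|z|$. Put $\vartheta=(2-\gamma)_+/(2+\gamma)=2\omega-3$. Integration by parts and Hölder's inequality give
$$\|\nabla u\|_{\mathcal D'}\le C\|u\|,\qquad\|v\cdot\nabla u\|_{\mathcal D'}\le C\|\langle v\rangle^{(1-\gamma/2)_+}u\|\le C\|u\|^{1-\vartheta}\|u\|_{\mathcal D}^{\vartheta}.$$
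Hence, from $X_T$ to $Y_T$, the operator $\nabla_v$ has norm at most $CT^{1/2}$, and $v\cdot\nabla_v$ has norm at most $CT^{(1-\vartheta)/2}=CT^{2-\omega}$. These powers cancel those in (7). ∎

## 4. Proof of Theorem 1

Take $m=\sqrt\mu$. In Steps 1–4 the datum is complex and small in $\mathcal H_\rho$, and all constants are independent of $\rho\ge0$. We omit $\rho$ from the notation in these steps.

**Step 1: local solution.** By Lemma 6, (6) and the contraction principle, (2) has a solution with $\|f\|_{X_2}\le C\|f_0\|_{\mathcal H}$. It is holomorphic in $f_0$, being a uniform limit of Picard iterates.

For any solution in $X_T$ with $T\le2$, the quantity $\|f\|_{X_t}$ is continuous in $t$ and tends to $\|f_0\|_{\mathcal H}$ as $t\to0$. It satisfies $\|f\|_{X_t}\le C\|f_0\|_{\mathcal H}+C\|f\|_{X_t}^2$. So the solution stays in the contraction ball, which proves uniqueness.

**Step 2: Gaussian decay.** Let $\varrho=\min(\langle v\rangle,N)$ and $\Psi=\delta\min(t\varrho^{2+\gamma},\varrho^2)$, with $\delta\le1/8$. This function is bounded and Lipschitz, and it vanishes at $t=0$. Uniformly in $N$,
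$$0\le\partial_t\Psi\le\delta\langle v\rangle^{2+\gamma},\qquad[\nabla\Psi]\le(2+\gamma)\delta,\qquad\|e^\Psi\sqrt\mu\|_{X_2}\le C .$$
With $Z=-v/2-\nabla\Psi$, the function $h=e^\Psi f\in X_2$ solves
$$(\mathcal T+\mathcal L_1)h=(\partial_t\Psi)h+(Q_Z-Q_{-v/2})(\mu,h)+Q_Z\big(\sqrt\mu f,\;h+e^\Psi\sqrt\mu\big).$$
Lemmas 4 and 6 give
$$\|h\|_{X_2}\le C\|f_0\|_{\mathcal H}+C(\delta+\|f\|_{X_2})\|h\|_{X_2}+C\|f\|_{X_2}.$$
Fix $\delta$ small, absorb the middle term, and let $N\to\infty$. Since $\min(t\langle v\rangle^{2+\gamma},\langle v\rangle^2)\ge\tilde t^{2/(2+\gamma)}|v|^2-1$, we obtain
$$\big\|e^{\delta\tilde t^{2/(2+\gamma)}|v|^2}f(t)\big\|_{\mathcal H}\le C\|f_0\|_{\mathcal H},\qquad0\le t\le2.\tag{10}$$

**Step 3: holomorphic extension.** Fix $T\le1$ and put $\mathcal L_z=-\Gamma_z(m_z,\cdot)-\Gamma_z(\cdot,m_z)$. Consider
$$(\mathcal T+\mathcal L)g=(\mathcal L-\mathcal L_z+E_z)g+\Gamma_z(g,g),\qquad g(0)=f_0.\tag{11}$$
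By Lemma 7, the linear operator on the right has norm at most $C|z|$ from $X_T$ to $Y_T$. So there are $r_0,R_0>0$, independent of $T$, such that for $|z|<r_0$ and small $f_0$, (11) is solved by contraction in the ball of radius $R_0$ of $X_T$. The solution $g_z$ is holomorphic in $z$, and $\|g_z\|_{X_T}\le C\|f_0\|_{\mathcal H}$.

For real $z$, the function $U_zf$ lies in that ball and solves (11), by (8) and (9). Hence $g_z=U_zf$. So $G(z)=g_z(T)$ is an $\mathcal H$-valued holomorphic extension of the last expression in (8), bounded by $C\|f_0\|_{\mathcal H}$.

**Step 4: estimate (3) for $t\le1$.** Let $w_T=\frac\delta4T^{2/(2+\gamma)}|v|^2$ and $G_n=1_{\{n\le w_T<n+1\}}G$. We may assume $r_0\le1/2$. By (8) and (10), $\|G_n(z)\|_{\mathcal H}\le Ce^{-n}\|f_0\|_{\mathcal H}$ for real $z$.

For complex $|z|\le r_0/6$, consider $\zeta\mapsto G_n(\operatorname{Re}z+3\zeta\operatorname{Im}z)$ on the upper half of the unit disc. The harmonic measure of the diameter at $\zeta=i/3$ is $1-\frac4\pi\arctan\frac13>\frac12$. The two-constants theorem gives
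$$\|G_n(z)\|_{\mathcal H}\le Ce^{-n/2}\|f_0\|_{\mathcal H}.$$
Apply Cauchy's inequalities at $z=0$, multiply by $e^{(n+1)/4}$, and sum over $n$. Since
$$\partial_\theta^j\partial_\xi^\alpha\partial_\eta^\beta G(0)=T^{\omega j+\frac32|\alpha|+\frac12|\beta|}\,\partial_t^j\partial_x^\alpha\partial_v^\beta f(T),$$
this gives (3) at $t=T$, with weight $e^{w_T/4}$, in every $\mathcal H_\rho$.

**Step 5: large times.** Let $\Phi(f_0)=f(1)$. Its derivative $S$ at $0$ acts on the mode $k$ as $S_k=e^{-(\mathcal L+ik\cdot v)}$. Step 4 gives $c_0>0$ with $\|\Phi(f_0)\|_{\mathcal H_{\rho+c_0}}\le C\|f_0\|_{\mathcal H_\rho}$. Cauchy's formula in $\zeta$, applied to the data $\zeta f_0$, shows that the linear flow satisfies (3) for $t\le1$, and that
$$\|\Phi(f_0)-Sf_0\|_{\mathcal H_{\rho+c_0}}\le C\|f_0\|_{\mathcal H_\rho}^2.\tag{12}$$
In particular each $S_k$ is compact and $\|S_k\|\le Ce^{-c_0|k|}$.

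We claim that $\|S_k\|<1$ for $k\ne0$. Otherwise, by compactness and $\mathcal L\ge0$, some solution $u\neq0$ of the mode equation has $\|u(1)\|=\|u(0)\|$. The energy identity then forces $u(t)\in\mathcal N$ on $[0,1]$, and so $u(t)=e^{-itk\cdot v}u(0)$. These two properties are incompatible. The same argument gives $\|S_0|_{\mathcal N^\perp}\|<1$.

Let $\Pi$ be the orthogonal projection onto $x$-independent elements of $\mathcal N$. By the above, there are $c_1\in(0,c_0]$ and $\theta_0<1$ such that $S(I-\Pi):\mathcal H_\rho\to\mathcal H_{\rho+c_1}$ has norm at most $\theta_0$. The conservation laws give $\Pi f(t)=\Pi f_0$.

Put $a_n=\|(I-\Pi)f(n)\|_{\mathcal H_{nc_1}}$. If $a_n\le\|f_0\|_{\mathcal H}$, the solution continues to time $n+2$, and (12) yields
$$a_{n+1}\le\theta_0a_n+C(a_n+\|f_0\|_{\mathcal H})^2\le\|f_0\|_{\mathcal H}$$
for small $\varepsilon$. So the solution is global, and $\|f(t)\|_{\mathcal H_{c_1\lfloor t\rfloor}}\le C\|f_0\|_{\mathcal H}$.

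For $t>1$, apply Step 4 with $T=1$, datum $f(t-1)$ and $\rho=c_1\lfloor t-1\rfloor$. For $t\le4$ this gives (3) directly. For $t>4$ we have $\rho\ge c_1t/2$, and we bound the $x$-derivatives using $|k^\alpha|\le|\alpha|!\,\rho^{-|\alpha|}e^{\rho|k|}$. This proves (3). Joint analyticity follows by Sobolev embedding. ∎

## 5. Proof of Theorem 2

By continuity and compactness, the functions $F(t,x,\cdot)$ satisfy the hypotheses of Lemma 5 uniformly for $x\in\mathbb T^3$ and $t$ in a compact subset of $I$. Write $A=A[F]$ and $d=d[F]$.

**Step 1: a Gaussian bound when $\gamma>0$.** We use barriers, in the spirit of [18]. After a time translation, work on $[0,T_1]\subset I$. Let $\mathcal P=\mathcal T-A:\nabla_v^2-d$, so that $\mathcal PF=0$.

Let $n_F=\int F\,dv\ge c$. Since $q>\gamma+5$, as $|v|\to\infty$ we have, uniformly in $(t,x)$,
$$\operatorname{tr}A=(2n_F+o(1))|v|^{\gamma+2},\qquad d=(2(\gamma+3)n_F+o(1))|v|^\gamma,\qquad Av\cdot v=O(|v|^{\gamma+2}).$$
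Hence $\Phi_1=e^{K_1t}\langle v\rangle^{-\gamma-4}$ satisfies $\mathcal P\Phi_1/\Phi_1=K_1+(2n_F+o(1))|v|^\gamma$ as $|v|\to\infty$. For large $K_1$ we get $\mathcal P\Phi_1>0$ everywhere.

Let $M=\sup F$ and $\Phi_2=M\exp(Kt^{-2/\gamma}-\kappa_0|v|^2)$. For small $\kappa_0$, Lemma 5 gives
$$\mathcal P\Phi_2/\Phi_2\ge c\langle v\rangle^{\gamma+2}-C\langle v\rangle^\gamma-\tfrac2\gamma Kt^{-1-2/\gamma}.$$
Where $\Phi_2<M$ we have $\kappa_0|v|^2>Kt^{-2/\gamma}$. There the last term is at most $CK^{-\gamma/2}|v|^{\gamma+2}$ in size, and $|v|$ is large if $K$ is. So for large $K$, $\mathcal P\Phi_2>0$ wherever $\Phi_2<M$.

For $\epsilon>0$, the function $w=\Phi_2+\epsilon\Phi_1-F$ is positive for large $|v|$ and for small $t$. At a first zero of $w$ we would have both $\Phi_2<M$ and $\mathcal Pw\le0$, a contradiction. Letting $\epsilon\to0$ gives $F\le\Phi_2$.

**Step 2: the linearized problem.** For every $\gamma\ge0$ we now have a Gaussian bound, locally uniformly in $t$. Interpolation on unit balls with the $C^4$ bound gives Gaussian bounds for the $(x,v)$-derivatives of order at most $3$.

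Translate time so that a given instant is $T\le1$ and $[0,2T]\subset I$. Take $m=e^{-\kappa|v|^2}$, $f=F/m$, $\Gamma$ as in Section 3, and $\mathcal H=H^2_xL^2_v$. For small $\kappa$, (4) holds with $G=F(t,x,\cdot)$, and
$$\sup_{t,x}\|\partial_x^\alpha f\|_{\mathcal D}<\infty\qquad(|\alpha|\le2).$$
Let $\mathcal R:\mathcal D\to\mathcal D'$ be the Riesz map. Since $\mathcal Tf=\Gamma(f,f)$, we have $(\mathcal T+\mathcal R)f\in Y_{2T}$. Lemma 6 gives $f\in X_{2T}$.

Let $\mathcal Mu=-\Gamma(f,u)-\Gamma(u,f)$ and $\mathcal W=\{u\in X_T:u(0)=0,\ \mathcal Tu\in Y_T\}$. We claim that $\mathcal T+\mathcal M:\mathcal W\to Y_T$ is an isomorphism.

Set $\mathcal M_s=(1-s)\mathcal R+s\mathcal M$ for $s\in[0,1]$. Leibniz's rule, Lemma 4 and (4) give, for $|\alpha|\le2$ and uniformly in $s$,
$$\operatorname{Re}\int(\partial_x^\alpha\mathcal M_su,\partial_x^\alpha u)\,dx\ge c\|\partial_x^\alpha u\|_{L^2_x\mathcal D}^2-C\sum_{|\alpha'|<|\alpha|}\|\partial_x^{\alpha'}u\|_{L^2_x\mathcal D}^2-C\|u\|_{\mathcal H}^2 .$$
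Multiply by $\epsilon^{|\alpha|}$, with $\epsilon$ small, and sum over $\alpha$. This absorbs the middle terms. The energy identity holds on $\mathcal W$ mode by mode, so Gronwall's inequality gives
$$\|u\|_{L^2_tH^2_x\mathcal D}\le C\|(\mathcal T+\mathcal M_s)u\|_{Y_T}.$$
The left side controls $\|(\mathcal M_s-\mathcal R)u\|_{Y_T}$. Hence $\|(\mathcal T+\mathcal R)u\|_{Y_T}\le C\|(\mathcal T+\mathcal M_s)u\|_{Y_T}$. By Lemma 6, $\mathcal T+\mathcal R$ is an isomorphism, and the method of continuity proves the claim.

**Step 3: analyticity.** Consider the equation in $X_T$
$$u=(\mathcal T+\mathcal M)^{-1}\big[\Gamma(u,u)+(\Gamma_z-\Gamma)(f+u,f+u)+E_z(f+u)\big].$$
By Lemma 7, for small complex $z$ the right side is a contraction of a fixed small ball. Its fixed point $u_z$ is holomorphic in $z$. For small real $z$, the function $U_zf-f$ lies in that ball and solves the equation, by (9). So it equals $u_z$.

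By (8) and Cauchy's inequalities, for $t$ near $T$,
$$\|\partial_t^j\partial_x^\alpha\partial_v^\beta f(t)\|_{\mathcal H}\le C^{1+j+|\alpha|+|\beta|}j!\,\alpha!\,\beta! .$$
Sobolev embedding, the bound $|\partial^\beta m|\le C^{1+|\beta|}\beta!\,e^{-\kappa|v|^2/2}$ and compactness of $J$ finish the proof. ∎

## 6. Eigenvalues of size $k$

**Proposition 8.** *Let $\gamma>0$. There is $C_*$ such that, for all large $k$, the operator $\mathcal L+ikv_1$ has an eigenfunction $u_k\in\mathcal D$ whose eigenvalue satisfies $|\Lambda_k|\le C_*k$.*

We write $\|\cdot\|_p$ for Schatten norms. For a compact operator $K$ with eigenvalues $\lambda_j$, we use Weyl's inequality $\sum|\lambda_j|^6\le\|K\|_6^6$. When $\|K\|_6<\infty$, Lidskii's theorem gives $\operatorname{tr}K^7=\sum\lambda_j^7$. See [16] for both.

*Proof.* **Step 1: a nonzero integral.** By Lemma 5, $\det\bar A\asymp\langle v\rangle^{4+3\gamma}$. Since $\gamma>0$,
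$$\varpi(s):=\int_{\mathbb R^2}\big(\det\bar A(s,v')\big)^{-1/2}dv'\asymp\langle s\rangle^{-3\gamma/2}.$$
Let $p(w,\xi)=\bar A(w)\xi\cdot\xi+iw_1$. For $\operatorname{Re}\zeta>0$, integration in $\xi$ gives
$$J(\zeta):=\iint(p+\zeta)^{-7}dw\,d\xi=c\int_{\mathbb R}\varpi(s)(\zeta+is)^{-11/2}ds,\qquad c>0,$$
and both integrals converge absolutely.

Suppose that $J$ vanishes on $[1,\infty)$. Then $J\equiv0$. Taking $\zeta=1-i\sigma$, we see that the convolution of $\varpi$ with
$$(1-i\sigma)^{-11/2}=c'\int_0^\infty t^{9/2}e^{-t}e^{it\sigma}dt$$
vanishes. So the distribution $\hat\varpi$ vanishes on $(0,\infty)$. As $\varpi$ is real, $\hat\varpi$ also vanishes on $(-\infty,0)$. Thus $\varpi$ is a polynomial, which contradicts $\varpi\asymp\langle s\rangle^{-3\gamma/2}$.

Fix $\zeta\ge1$ with $J(\zeta)\ne0$.

**Step 2: the resolvent.** Let $h=k^{-1/2}\le1$, $P=h^2\mathcal L+iv_1$ and $K=(P+\zeta)^{-1}$. The inverse exists by Lax–Milgram, and $\|K\|\le1$. Let $u=Kg$. Pair $(P+\zeta)u=g$ with $u$ and take the real part. Then pair it with $v_1\langle v_1\rangle^{-1}u$ and take the imaginary part. This gives
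$$h^2\|u\|_{\mathcal D}^2+\int\langle v_1\rangle|u|^2\le C\|g\|^2.\tag{13}$$

**Step 3: singular values.** We claim that, for $M\ge0$,
$$\|1_{|v|\ge M}K\|_6^6\le Ch^{-3}\langle M\rangle^{-\gamma/2}.\tag{14}$$
Fix $E>0$, and consider the unit cubes centred at points $n\in\mathbb Z^3$ that meet $\{|v|\ge M\}$. If $\langle n_1\rangle>E$ or $h^2\langle n\rangle^{\gamma+2}>E$, then on that cube
$$|u|^2\le CE^{-1}\big(\langle v_1\rangle+h^2\langle v\rangle^{\gamma+2}\big)|u|^2 .$$

Enclose each remaining cube in a concentric cube of side $2$ with one edge parallel to $n$. On it, $|\xi|_v^2\asymp\langle n\rangle^\gamma|\xi_\parallel|^2+\langle n\rangle^{\gamma+2}|\xi_\perp|^2$. Cut it into equal boxes, with $\lceil E^{1/2}h^{-1}\langle n\rangle^{-\gamma/2}\rceil$ pieces along $n$ and $\lceil E^{1/2}h^{-1}\langle n\rangle^{-1-\gamma/2}\rceil$ pieces in each other direction. The numbers inside the ceilings are at least $1$. If $u$ has mean zero on each box, Poincaré's inequality gives $\int|u|^2\le CE^{-1}h^2\int|\nabla u|_v^2$ on the enlarged cube.

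The enlarged cubes have bounded overlap, and the total number of boxes is at most
$$CE^{3/2}h^{-3}\langle M\rangle^{-\gamma/2}\sum_{\langle n_1\rangle\le E}\langle n\rangle^{-2-\gamma}\le CE^{5/2}h^{-3}\langle M\rangle^{-\gamma/2}.$$
By (13), $\|1_{|v|\ge M}Kg\|^2\le CE^{-1}\|g\|^2$ on a subspace of at most this codimension. So the number of singular values exceeding $s$ is at most $Cs^{-5}h^{-3}\langle M\rangle^{-\gamma/2}$. All singular values are at most $1$, and integration against $6s^5ds$ on $(0,1)$ proves (14).

**Step 4: the trace.** Take a real $\chi\in C_c^\infty(B(0,1))$ with $\|\chi\|=1$, and let
$$e_{w,\xi}(v)=h^{-3/4}\chi\big((v-w)/\sqrt h\big)e^{iv\cdot\xi/h}.$$
For $\Omega\subset\mathbb R^6$ put $\Theta_\Omega=(2\pi h)^{-3}\iint_\Omega(\cdot,e_{w,\xi})e_{w,\xi}\,dw\,d\xi$. By Plancherel's theorem, $\Theta_{\mathbb R^6}=I$ and $0\le\Theta_\Omega\le I$. Write $I=\Theta_0+\Theta_1+\Theta_2$, corresponding to
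$$\Omega_0=\{|w|,|\xi|\le M\},\qquad\Omega_1=\{|w|>M\},\qquad\Omega_2=\{|w|\le M<|\xi|\}.$$

By (5), $\|(P-p(w,\xi))e_{w,\xi}\|\to0$ as $h\to0$ for fixed $(w,\xi)$. Since $\|K\|\le1$, it follows that $(K^7e_{w,\xi},e_{w,\xi})\to(p+\zeta)^{-7}$ boundedly. Hence
$$(2\pi h)^3\operatorname{tr}(\Theta_0K^7)\to\iint_{\Omega_0}(p+\zeta)^{-7}dw\,d\xi .$$

Next, $\Theta_1=\Theta_11_{|v|\ge M-1}$. So (14) gives
$$|\operatorname{tr}(\Theta_1K^7)|\le\|1_{|v|\ge M-1}K\|_6\|K\|_6^5\le Ch^{-3}M^{-\gamma/12}.$$

Finally, Plancherel's theorem gives $\|\Theta_2u\|^2\le(\Theta_2u,u)\le CM^{-2}(h^2\|\nabla u\|^2+\|u\|^2)$. By (13), $\|\Theta_2K\|\le C/M$. Therefore $|\operatorname{tr}(\Theta_2K^7)|\le Ch^{-3}/M$.

Letting $h\to0$ and then $M\to\infty$, we obtain $(2\pi h)^3\operatorname{tr}K^7\to J(\zeta)\neq0$.

**Step 5: conclusion.** For small $h$, Lidskii's theorem, Weyl's inequality and (14) give
$$ch^{-3}\le|\operatorname{tr}K^7|\le\max_j|\lambda_j|\,\|K\|_6^6\le Ch^{-3}\max_j|\lambda_j| .$$
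So $K$ has an eigenvalue bounded away from zero, and $P$ has an eigenvalue of modulus at most a constant $C_*$. Since $\mathcal L+ikv_1=kP$, the proposition follows. ∎

## 7. An eigenfunction with finite radius of analyticity

Define $\ell$ by $\bar A(v)v=\ell(|v|)v$.

**Lemma 9.** *Let $\gamma>0$. The function $\ell$ is even and entire. For every $L>0$ there is $y>0$ such that $|\ell(r)|\ge L$ and $|\ell'(r)/\ell(r)|\le C_y/|r|$ on the line $\operatorname{Im}r=y$.*

*Proof.* We have $\bar Av=-b[\mu]=\frac2{\gamma+2}\nabla H$, where $H=|\cdot|^{\gamma+2}*\mu$. The scaling of the heat equation gives $\Delta H+v\cdot\nabla H=(\gamma+2)H$. In the variable $-|v|^2/2$ this is Kummer's equation, so $H=H(0)\,{}_1F_1(-1-\frac\gamma2;\frac32;-\frac{|v|^2}2)$. Differentiating,
$$\ell(r)=c\;{}_1F_1\big(-\tfrac\gamma2;\tfrac52;-\tfrac{r^2}2\big),\qquad c>0 .$$
The large-argument expansion [6, (13.7.2)] gives, as $|r|\to\infty$ in the closed first quadrant,
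$$\ell(r)=c_1r^\gamma\big\{1+o(1)+Y(r)(1+o(1))\big\},\qquad Y(r)=c_2r^{-5-2\gamma}e^{-r^2/2},\tag{15}$$
with $c_1>0$ and $c_2\in\mathbb C$. By symmetry it suffices to consider $r=s+iy$ with $s\ge0$.

We find arbitrarily large $y$ for which $|1+Y|\ge(1+|Y|)/3$ on this half-line. This is trivial if $c_2=0$, so let $c_2\neq0$. For large $y$, $|Y(s+iy)|$ decreases strictly in $s$, and equals $1$ at a single point $s(y)\sim y$ that depends continuously on $y$. The argument of $Y$ there is $-ys(y)+O(1)$, which tends to $-\infty$. So $Y(s(y)+iy)=1$ for some arbitrarily large values of $y$.

Take such a $y$. For $|s-s(y)|\le1$ we have $\partial_s\log Y=-(1+i+o(1))y$. Hence $|\arg Y|\le1+o(1)<\pi/2$ wherever $e^{-1}\le|Y|\le e$. At each point of the half-line, then, either $\operatorname{Re}Y\ge0$ or $|Y|\notin[e^{-1},e]$. In both cases $|1+Y|\ge(1+|Y|)/3$.

By (15), $|\ell|\ge c_1y^\gamma/4$ on the line, and this exceeds $L$ for large $y$. The bound on $\ell'/\ell$ follows from Cauchy's estimate, since $\ell\sim c_1r^\gamma$ in $|\arg r|\le\pi/8$. ∎

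**Proposition 10.** *For $\gamma>0$, $\mathcal L$ has a real radial eigenfunction $\varphi$ with $\operatorname{rad}_v\varphi<\infty$.*

*Proof.* The radial subspace of $L^2$ has an orthonormal basis of real eigenfunctions $\varphi_j$, with eigenvalues $\lambda_j\ge0$. Since $\mathcal L\ge c(-\Delta+|v|^2)-C$, the number of $\lambda_j\le\lambda$ is $O(\lambda^3)$ as $\lambda\to\infty$. Suppose that every $\varphi_j$ has infinite radius.

The map $\varphi\mapsto u(r)=\sqrt{2\pi}\,r\varphi(re_1)$ is unitary from radial functions onto odd functions in $L^2(\mathbb R)$, and it conjugates $\Delta$ to $\partial_r^2$.

Let $\chi$ be a real even Schwartz function with $\int\chi^2=2$ and $\operatorname{supp}\hat\chi\subset(-1,1)$. Let $\psi_n$ be the radial function corresponding to $\chi(r)\sin nr$, $n\ge1$. Then $\|\psi_n\|=1$, the Fourier support of $\psi_n$ lies in $\{|\eta|\ge n-1\}$, and $(\mathcal L\psi_n,\psi_n)\le C\|\psi_n\|_{\mathcal D}^2\le C_0n^2$. Therefore
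$$\sum_{\lambda_j\le2C_0n^2}|(\psi_n,\varphi_j)|^2\ge\tfrac12.\tag{16}$$
Take $y$ from Lemma 9 with $L=16C_0$.

Fix $j$, and let $u$ be the entire function corresponding to $\varphi_j$. Let $\|\cdot\|_y$ be the $L^2$ norm on the line $\operatorname{Im}r=y$, and put $N(y)=\|u\|_y$. Then $N(y)^2=(\cosh(2y|D_v|)\varphi_j,\varphi_j)$. So $\log N$ is convex, $N(0)=1$, and $\|e^{y|D_v|}\varphi_j\|\le\sqrt2N(y)$.

The function $G=\sqrt\mu\varphi_j$ is entire, with Gaussian decay in every tube around $\mathbb R^3$. Hence $A[G](z)=\int a(w)G(z-w)\,dw$ and $d[G]$ are entire. On $\mathbb R^3+iye_1$ they are bounded by
$$C\langle\operatorname{Re}z\rangle^{\gamma+2}\|G(\cdot+iye_1)\|_*\le C_y\langle\operatorname{Re}z\rangle^{\gamma+2}N(y).$$
By (5), $R(r)=\sqrt{2\pi}\,r(\mathcal L_2\varphi_j)(re_1)$ is entire and $\|R\|_y\le C_yN(y)$. Here and below $C_y$ is independent of $j$.

By (5) and analytic continuation, the eigenvalue equation on the line reads
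$$-u''+\frac{r^2}4u=\frac{\lambda_ju-R}{\ell}+\frac32u+\frac{\ell'}{\ell}\Big(u'-\frac ur+\frac r2u\Big).$$
Both $u''$ and the right side are square integrable on the line, hence so is $r^2u$. Multiply by $\bar u$, integrate, and take real parts. Since $\operatorname{Re}r^2\ge-y^2$, Lemma 9 gives
$$\|u'\|_y^2\le(\lambda_j/L+C_y)N(y)^2+C_y\|u'\|_yN(y).$$
Thus $\|u'\|_y^2\le(2\lambda_j/L+C_y)N(y)^2$. Since $N'(y)\le\|u'\|_y$, convexity gives
$$\log N(y)\le y\,N'(y)/N(y)\le y\sqrt{2\lambda_j/L+C_y}.$$

If $\lambda_j\le2C_0n^2$, it follows that $N(y)\le C_ye^{yn/2}$. Then
$$|(\psi_n,\varphi_j)|\le\sqrt2\,e^{-y(n-1)}N(y)\le C_ye^{-yn/2}.$$
So the sum in (16) is $O(n^6e^{-yn})$, a contradiction for large $n$. ∎

## 8. Proof of Theorem 3

**(a)** The function $f=\epsilon\sqrt\mu$ is a stationary solution, and $\|v_1^n\sqrt\mu\|^2=(2n-1)!!\ge n!$.

**(b)** Take $\chi\in C_c^\infty(B(0,1))$ with $\|\chi\|=1$. For $k\in\mathbb N$, $\eta\ge0$ and $R\ge2$, let
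$$u(s)=e^{ik(x_1-sv_1)+i\eta v_1}\chi(v-Re_1).$$
Let $g$ solve $(\mathcal T+\mathcal L)g=0$ with $g(0)=u(0)$. The data $\epsilon\operatorname{Re}u(0)$ and $\epsilon\operatorname{Im}u(0)$ are admissible for small $\epsilon$. Dividing the assumed estimate by $\epsilon$ and letting $\epsilon\to0$ gives $\|Pg(t)\|\le Ct^{-p}$. We may use the $L^2_v$ norm here because $g$ has a single Fourier mode.

Since $\mathcal Tu=0$ and $|v\times e_1|\le1$ on the support of $u$, Lemma 6 gives
$$\sup_{s\le t}\|g(s)-u(s)\|^2\le C\int_0^t\|u\|_{\mathcal D}^2\,ds\le CtR^\gamma(R^2+\eta^2+t^2k^2).$$
For small $c$ and small $t$, this is at most $1/100$ in each of the following cases.

1. $R=2$, $k=0$, $\eta=ct^{-1/2}$. Then $\|\partial_{v_1}g(t)\|\ge|(g,\partial_{v_1}u)|\ge\frac9{10}\eta-C$.
2. $R=2$, $\eta=0$, $k=\lfloor ct^{-3/2}\rfloor$. Then $\|\partial_{x_1}g(t)\|\ge\frac9{10}k$.
3. $R=ct^{-1/(2+\gamma)}$, $\eta=0$, $k=\lfloor R/t\rfloor$. Then $\|v_1g(t)\|\ge\frac9{10}(R-1)$.

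This proves the claims for $\partial_{v_1}$, $\partial_{x_1}$ and $v_1$.

In cases 2 and 3, put $s_0=\pi/(kR)$, which is at most $t/2$ for small $t$. On the support of $u$ we have $ks_0v_1\in[\pi/2,3\pi/2]$, so $\|u(t)-u(t-s_0)\|\ge\sqrt2$. Hence $\sup_{[t/2,t]}\|\partial_sg\|\ge kR/\pi$. Since $kR\asymp t^{-3/2}$ in case 2 and $kR\asymp t^{-(4+\gamma)/(2+\gamma)}$ in case 3, we get $p\ge\omega$ for $P=\partial_t$.

For (c) and (d) we pass from the linear to the nonlinear equation with the following lemma.

**Lemma 11.** *If $g$ is holomorphic near $\{|s|\le3\}$ and $|g|\le1$, then*
$$\int_0^1\log\frac1{|g(s)|}\,ds\le C\log\frac1{|g'(0)|},$$
*where $C$ is an absolute constant.*

*Proof.* Consider the slit disc $\{|s|<3\}\setminus[-\frac32,\frac32]$. By Hopf's lemma and Harnack's inequality, its harmonic measure seen from any point $s_0$ with $|s_0|=2$ dominates $c\,ds$ on $[0,1]$. The function $\log|g|$ is subharmonic and nonpositive, so $\log|g(s_0)|\le c\int_0^1\log|g|$. Finally, $|g'(0)|\le\max_{|s_0|=2}|g(s_0)|$. ∎

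If $\psi\in\mathcal H$ is small, Section 4 shows that the solution $f^s(t)$ with datum $s\psi$ is holomorphic for $|s|<4$, and that $\|f^s(t)\|_{\mathcal H}\le1$. Its derivative at $s=0$ is the solution of the linear equation with datum $\psi$.

**(c)** Write the eigenfunction of Proposition 10 as $\varphi=\varphi_+-\varphi_-$, its positive and negative parts. Since $e^{-t\mathcal L}\varphi$ is a nonzero multiple of $\varphi$, for one choice of sign the datum $\psi=\epsilon\varphi_\pm\ge0$ has $w=e^{-t\mathcal L}\psi$ with $\operatorname{rad}_vw<\infty$.

Let $w_n=1_{|D_v|\ge n}w$ and $g_n(s)=(f^s(t),w_n)/\|w_n\|$. Then $g_n'(0)=\|w_n\|$ and $|g_n(s)|\le\|1_{|D_v|\ge n}f^s(t)\|$. Fatou's lemma and Lemma 11 give
$$\int_0^1\operatorname{rad}_vf^s(t)\,ds\le\liminf_{n\to\infty}\frac1n\int_0^1\log\frac1{|g_n|}\,ds\le C\operatorname{rad}_vw<\infty .$$
So $f_0=s\psi$ has the required property for almost every $s\in(0,1)$.

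**(d)** Take $u_k$ and $\Lambda_k$ from Proposition 8, for $k\ge k_0\ge1$, with $\|u_k\|=1$. Coercivity gives $\|u_k\|_{\mathcal D}^2\le Ck$. Hence at least half of $\int|u_k|^2$ lies in a ball $B_k$ about the origin of radius $Ck^{1/(2+\gamma)}$, and $\|u_k\|_{L^6}\le Ck^{1/2}$. Hölder's inequality gives $\|u_k\|_{L^1(B_k)}\ge ck^{-3/4}$. Since $\gamma>0$,
$$\int\sqrt\mu\,|u_k|\ge ck^{-3/4}e^{-Ck^{2/(2+\gamma)}}=e^{-o(k)} .$$

Let $\psi_k=\sqrt\mu\,\bar u_k/|u_k|$, taken to be zero where $u_k=0$, and put
$$\psi=\epsilon\sum_{k\ge k_0}e^{-\sqrt k}\;2\operatorname{Re}\big(e^{ikx_1}\psi_k\big).$$
For small $\epsilon$, this function is small in $\mathcal H$, has zero mean in $x$, and satisfies $|\psi|\le\sqrt\mu$.

Let $g_k(s)=\langle\hat f^s(t,ke_1),u_k\rangle$. The operator $\mathcal L+ikv_1$ is symmetric for the bilinear pairing, so
$$g_k'(0)=\epsilon\,e^{-\sqrt k}\,e^{-t\Lambda_k}\int\sqrt\mu\,|u_k|,\qquad\log\frac1{|g_k'(0)|}\le C_*tk+o(k).$$
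Also $\operatorname{rad}_xf^s(t)\le\liminf_kk^{-1}\log(1/|g_k(s)|)$. Fatou's lemma and Lemma 11 give $\int_0^1\operatorname{rad}_xf^s(t)\,ds\le CC_*t$. ∎
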